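\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nod}{\noindent}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{ }\hfill Q.E.D.}
\newcommand{\rs}{{\restriction}}
\newcommand{\da}{{\downarrow}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{The Strength of Determinacy for Transfinite Computational Models: Infinite Time Turing Machines, Quasi-Inductive Definitions, and Hypermachines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We measure the large cardinal strength of determinacy for games whose winner is computed by a transfinite machine. We: 1) prove that all quasi-inductive games, and so all games semi-decidable by an infinite time Turing machine, are determined if there is a $\Pi_2$-strong cardinal with a strong cardinal above it; 2) show conversely that determinacy of the semi-decidable games gives a transitive model with a $\Pi_2$-strong cardinal; 3) prove that determinacy for the machines with $\Sigma_n$ limit rules, as a scheme in $n$, is equiconsistent with ``Ord is Woodin''. The upper bounds come from a general determinacy theorem which combines Martin's unravelling with genericity iterations, and needs no Woodin cardinal.
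\end{abstract}

\section{Introduction}

The infinite time Turing machines (ITTMs) of \cite{HL} run an ordinary Turing program through the ordinals. Their power comes from the limit rule much more than from the hardware. Welch shows in \cite{W20} that Blum-Shub-Smale machines with a Liminf rule compute the same reals as ITTMs. He argues there that the notion underlying such models is the \emph{quasi-inductive definition} of Burgess \cite{B}, in which inferior limits replace the unions of an inductive definition.

Positive arithmetical inductions give the $\Pi^1_1$ sets of reals, whose determinacy is equivalent to the existence of sharps by Martin \cite{Ma70} and Harrington \cite{Ha}. The quasi-inductive sets lie between $\Pi^1_1$ and $\Delta^1_2$, and one would like the corresponding measurement for them.\\

\nod\textbf{Question}: \emph{What is the large cardinal strength of determinacy for the ITTM semi-decidable sets, and for the quasi-inductive sets?}\\

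Welch took this up in \cite{W11}. From the determinacy of arithmetical quasi-inductive games he obtained type-1 mice, and hence inner models with a proper class of strong cardinals. As far as we know, the only proofs of such determinacy have gone through Woodin cardinals (\cite{MS89}, \cite{N10}). Methods that use less, such as those of Simms \cite{Si}, Steel \cite{St82} and Neeman \cite{N00}, reach the $\sigma$-algebra generated by the $\Pi^1_1$ sets and somewhat beyond. That is a small part of what an ITTM can decide.

We answer the question to within one strong cardinal. The relevant notion is that of a \emph{$\Pi_2$-strong} cardinal \cite{BW}: a strong cardinal whose embeddings can be chosen to respect $\Pi_2$-truth, and so in particular the class of strong cardinals.\\

\nod\textbf{Theorem \ref{upper}} \emph{If there is a $\Pi_2$-strong cardinal with a strong cardinal above it, then every set in the $\sigma$-algebra generated by the quasi-inductive sets is determined.}\\

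\nod\textbf{Theorem \ref{lower}} \emph{If every set which is ITTM semi-decidable in a real parameter is determined, then there is a transitive model of {\rm ZFC} with a $\Pi_2$-strong cardinal.}\\

The first proof uses only one extender, reaching just past the upper cardinal. We do not close the remaining gap for ITTMs. For the hierarchy of stronger limit rules, given by the $\Sigma_n$-hypermachines of Friedman and Welch \cite{FW}, the bounds meet.\\

\nod\textbf{Theorem \ref{hyper}} \emph{Over {\rm ZFC}, the scheme asserting for each $n$ the determinacy of the sets semi-decidable by $\Sigma_n$-hypermachines is equiconsistent with the scheme ``{\rm Ord} is Woodin''.}\\

The main tool is Theorem \ref{main}. Woodin's genericity iteration (see \cite[\S 7.2]{St10}) makes a \emph{given} real satisfy the infinitary axioms induced by the extenders of a model. We show that one of the players can arrange this for the real being \emph{played}, and also control the truth value of a prescribed infinitary formula. The chain condition supplied by a Woodin cardinal is not used. It is therefore enough to have extenders whose axioms force the machine to loop.

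Several ingredients are borrowed. The basic move of our auxiliary game is from Martin's proof of Borel determinacy \cite{Ma85}. Neeman combined unravelling with large cardinals in \cite{N00}, and the shape of Theorem \ref{main} follows his theorem for a Woodin cardinal in \cite{N10}. For the lower bound we use a game in which the players offer models to be compared, as in \cite{Fr}, \cite{St82} and \cite{W11}. The new point there is Lemma \ref{term}, on how long the comparison can last.\\

\nod\textbf{Preliminaries}\\

We work in ZFC. Reals are elements of $\omega^\omega$ and \emph{strings} are elements of $\omega^{<\omega}$. For a Borel map $\Gamma:\omega^\omega\times P(\omega)\to P(\omega)$ put
$$I^x_0=\varnothing,\qquad I^x_{\alpha+1}=\Gamma(x,I^x_\alpha),\qquad I^x_\lambda=\liminf_{\alpha\to\lambda}I^x_\alpha ,$$
where $\lambda$ is a limit ordinal or $\infty$. Let $\mathbf Q$ consist of the sets $\{x:(x,I^x_\infty)\in B\}$ with $\Gamma$ and $B$ Borel. Countably many operators can be run side by side, so $\mathbf Q$ is a $\sigma$-algebra. It contains the quasi-inductive sets, and hence the ITTM semi-decidable and eventually decidable sets, in any real parameter (see \cite{W20}).

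For $n\geq2$ let $\Sigma(n,x)$ be the least $\Sigma$ such that $L_\zeta[x]\prec_{\Sigma_n}L_\Sigma[x]$ for some $\zeta<\Sigma$. Both ordinals are limits of $x$-admissibles, $\zeta$ is $x$-admissible, and in both models every set is countable. Let $\SD_n$ consist of the sets
$$\{x: L_{\Sigma(n,x\oplus z)}[x\oplus z]\models\psi(x,z)\}\qquad(\psi\in\Sigma_1,\ z\mbox{ a real}).$$
Such a set is \emph{lightface} if $z$ is recursive. By the $\lambda$-$\zeta$-$\Sigma$ Theorem \cite{W00}, $\SD_2$ is the class of sets ITTM semi-decidable in a real. By \cite{FW}, $\SD_n$ is the corresponding class for $\Sigma_n$-hypermachines; we shall only use the definition displayed.

For a class $A$, a cardinal $\kappa$ is \emph{$A$-strong} if for each $\nu$ there is $j:V\to N$ with critical point $\kappa$, $j(\kappa)>\nu$, $V_\nu\subseteq N$, and $j(A\cap V_\kappa)\cap V_\nu=A\cap V_\nu$. It is \emph{$\Pi_n$-strong} if this holds for the $\Pi_n$ satisfaction class. Then $V_\kappa\prec_{\Sigma_n}V$. Thus for $n=2$ the last requirement says that $j(V_\kappa)$ and $V$ satisfy the same $\Sigma_2$ statements about members of $V_\nu$. The scheme ``Ord is Woodin'' says that each definable $A$ has an $A$-strong cardinal. It gives a proper class of them, and it is equivalent to the existence of a $\Pi_n$-strong cardinal for each $n$ \cite{BW}.

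We assume familiarity with iteration trees \cite{MS94} and, from Section 4 onwards, with premice \cite{St10}.

\section{Determinacy from iterability}

A \emph{formula} is an expression $\da X$, where $X$ is a set of strings and of formulae already constructed. The members of $X$ are its \emph{constituents}. A real $x$ satisfies a string if it extends it, and $x\models\da X$ if $x$ satisfies no member of $X$. All infinitary Boolean operations can be expressed with $\da$. The \emph{level} of $\da X$ is the least ordinal above the levels of the formulae in $X$.

Let $\kappa\leq\lambda$ be inaccessible and let $\nu$ be the next inaccessible after $\lambda$. A $(\kappa,\nu)$-extender $E$ is \emph{suitable} if $V_\nu\subseteq\Ult(V,E)$ and $\nu<j_E(\kappa)$. Its \emph{level} is $\lambda+1$.

\begin{definition}
A real $x$ is \emph{reflecting} over a transitive model $N$ of {\rm ZFC} if the following holds. Let $E$ be suitable in $N$, of level $\xi$, and let $\varphi\in N$ be a formula of level at most $\crit(E)$ with $x\models\varphi$. Then $x$ satisfies no constituent of $j_E(\varphi)$ of level below $\xi$.
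\end{definition}

This is automatic when the level of $\varphi$ is below $\crit(E)$, as then $j_E(\varphi)=\varphi$.

Let $M$ be a countable transitive model of ZFC, with $\delta$ inaccessible in $M$. Consider iteration trees on $M$ whose extenders $E_\alpha$ are suitable in their models, with non-decreasing levels below the images of $\delta$, and where $E_\alpha$ is applied to $M_\gamma$ for the least $\gamma$ such that $\crit(E_\alpha)$ is below the level of $E_\gamma$. We call $M$ \emph{iterable below $\delta$} if it has an $(\omega_1+1)$-iteration strategy for these trees.

\begin{theorem}\label{main}
Let $M$ be iterable below $\delta$, let $\varphi_0\in V_\delta^M$ be a formula, and let $z\in M$ be a real. Then one of the players in the game on $\omega$ has a strategy with this property. For every play $x$ following it there is a transitive structure
$$(N,\in,\bar\varphi,z)\equiv(V_\delta^M,\in,\varphi_0,z)$$
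such that $x$ is reflecting over $N$, and $x\models\bar\varphi$ if and only if the player is {\rm I}.
\end{theorem}

The idea is as follows. In an auxiliary game, formulae are provisionally declared true. For each declaration the winning player keeps a fallback, to be used if it is refuted. If a declaration instead conflicts with an extender $E$, the player uses the image of the fallback under $j_E$. After the play we remove the refuted declarations one at a time, and the extenders that we meet form an iteration tree. Subsections 2.1 and 2.2 take place inside $M$.

\subsection{The Auxiliary Game}

We define states by recursion on $\eta$. An \emph{$\eta$-state} $p$ consists of a string and finitely many \emph{records}, for distinct formulae of level below $\eta$. A record for $\varphi$ has the level $\xi$ of $\varphi$. It is either \emph{negative}, with no further data, or \emph{positive}, of the form $\rho=(\varphi,q,W)$ with $q$ a $\xi$-state and $W\subseteq\Ex(q,\varphi)$. Here
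$$\Ex(q,\varphi)=\{t: t\mbox{ is a $\xi$-state which extends $q$ and affirms a constituent of }\varphi\}.$$
A state \emph{affirms} the initial segments of its string and the formulae for which it has positive records. It \emph{extends} $q$ if its string extends that of $q$ and it contains the records of $q$. We make two requirements of a state $p$. If $p$ has a negative record for $\varphi$, it affirms a constituent of $\varphi$. If $p$ has the record $(\varphi,q,W)$, it extends $q$.

Write $p\rs\xi$ for the result of deleting the records of level $\geq\xi$. For $\rho=(\varphi,q,W)$ let $X_\rho^{\rm I}=W$ and $X_\rho^{\rm II}=\Ex(q,\varphi)\setminus W$. An \emph{alarm of level $\xi$} in $p$ is one of the following.
\begin{itemize}
\item A record $\rho=(\varphi,q,W)$ of $p$, of level $\xi$, such that $p\rs\xi$ affirms a constituent of $\varphi$. It is won by the player $P$ with $p\rs\xi\in X_\rho^P$.
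\item A pair $(\rho,E)$, where $E$ is suitable of level $\xi$, $\rho=(\varphi,q,W)$ is a record of $p$ of level $\crit(E)$, and $p\rs\xi$ affirms a constituent of $j_E(\varphi)$. It is won by the player $P$ with $p\rs\xi\in j_E(X_\rho^P)$.
\end{itemize}
Each alarm has exactly one winner. In the second case this is because $j_E(q)=q$ and $p\rs\xi\in\Ult(V,E)$, so that $p\rs\xi\in j_E(\Ex(q,\varphi))$.

A formula $\varphi$ of level $\xi$ is \emph{queried} at $p$ as follows. If it already has a record, nothing happens. Otherwise I chooses a positive record $\rho=(\varphi,p\rs\xi,W)$. Then II may \emph{accept}, and the new state $p+\rho$ is $p$ with $\rho$ added. Or II may \emph{challenge} with some $t\in W$. The new state $p[t,\varphi]$ then consists of $t$, the negative record for $\varphi$, and the records of $p$ of level $\geq\xi$. In either case it extends $p$.

The game $\mathcal G$ starts from the empty state by querying $\varphi_0$, and continues in rounds. In each round the player whose turn it is at the current string appends a number to it. Then I names a formula in $V_\delta$, which is queried, and then II does the same. Fix a wellorder $\lhd$ of $V_{\delta+\omega}$. As soon as the state has an alarm of level below $\delta$, play stops and the $\lhd$-least such alarm decides the winner. An infinite play is won by I just when the record for $\varphi_0$ is positive. After the first query the game is open or closed. So some player $P$ has a winning strategy. We fix both, and write $X_\rho$ for $X_\rho^P$.

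At a query reached by following the strategy, there is a choice of $\rho$ such that:
\begin{equation}\label{query}
\mbox{the strategy allows the outcome $p+\rho$, and every outcome $p[t,\varphi]$ with $t\in X_\rho$.}
\end{equation}
If $P$ is I, take the strategy's own choice. If $P$ is II, let $R$ be the set of $t$ with which the strategy challenges some choice of I, and take $W=\Ex(p\rs\xi,\varphi)\setminus R$. The strategy must accept this, and $X_\rho=R$.

\subsection{Plans and their Projections}

We define two notions together, by recursion on $\eta$.

An \emph{equipped $\eta$-state} is a pair $(p,F)$, where $p$ is an $\eta$-state and $F$ gives a \emph{fallback} $F_\rho$ for each positive record $\rho$ of $p$. If $\rho$ has level $\xi$, let $Y_\rho$ be the set of equipped $\xi$-states $(t,G)$ with $t\in X_\rho$. Then $F_\rho$ is a non-expansive function on $Y_\rho$, and $F_\rho(t,G)$ is a $\xi$-plan with root state $t$.

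An \emph{$\eta$-plan} $\Pi$ is a tree of finite sequences. Each node is labelled with an $\eta$-state $p$ and with one of the following actions, which determines its children and their states.
\begin{itemize}
\item \emph{Wait.} There is one child, with state $p$.
\item \emph{Move.} If it is $P$'s turn at the string of $p$, the action specifies a number, and there is one child, in which that number is appended. Otherwise there is such a child for every number.
\item \emph{Query $\rho$}, where $\rho=(\varphi,p\rs\xi,W)$ has level $\xi<\eta$ and $\varphi$ has no record in $p$. There is a child ``yes'' with state $p+\rho$. For each $d=(t,G)\in Y_\rho$ there is a child $d$ with state $p[t,\varphi]$, and the subplan at $d$ must be a non-expansive function of $d$.
\item \emph{Stop}, specifying an alarm in $p$ of level below $\eta$ which is won by $P$. There are no children.
\end{itemize}
Here $\Pi\equiv_k\Pi'$ means that the plans have the same labelled nodes of length less than $k$. Also $(p,F)\equiv_k(p',F')$ means that $p=p'$ and $F_\rho(d)\equiv_kF'_\rho(d)$ for all $\rho,d$. A function is \emph{non-expansive} if it preserves every $\equiv_k$.

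An \emph{$\eta$-configuration} is a pair $c=(\Pi,F)$, where $\Pi$ is an $\eta$-plan and $F$ equips its root state. We compare configurations by requiring $\equiv_k$ of both the plans and the equipped root states. An $\eta$-object of any of these kinds is also an $\eta'$-object for $\eta'>\eta$.

The definitions are \emph{local}: if $\lambda<\mu$ are inaccessible and $\eta\leq\lambda+1$, then the $\eta$-objects form a set in $V_\mu$, which $V_\mu$ computes correctly. This follows by induction on $\eta$, since suitable extenders of level below $\lambda+1$ have length at most $\lambda$. In particular, an embedding with measurable critical point $\kappa$ fixes every equipped $\kappa$-state.

The winning strategy yields a $\delta$-plan $D$. Follow the strategy, branch over the opponent's numerical moves, and at each query branch as in (\ref{query}). The subplan at $(t,G)$ depends only on $t$. We choose the formulae named by the opponent so that:
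\begin{equation}\label{book}
\begin{array}{l}
\mbox{along an infinite branch, every formula which is definable in}\\
\mbox{$(V_\delta,\in,\lhd,\varphi_0,z)$ from recorded formulae is eventually recorded.}
\end{array}
\end{equation}
To do so, list the recorded formulae in order of appearance, breaking ties by $\lhd$. Then attend infinitely often to each pair of a definition and a tuple of places in the list. We identify $D$ with the configuration $(D,\varnothing)$.

We next want a plan $\pi_\eta(c)$ which follows $c$, but deals privately with all levels $\geq\eta$. Call $\pi=\langle\pi_\eta:\eta\leq\theta\rangle$ a \emph{system} if each $\pi_\eta$ is a non-expansive map taking $\theta$-configurations with root state $p$ to $\eta$-plans with root state $p\rs\eta$. Given a system, and $c=(\Pi,F)$ with root state $p$, we define three operations.

(i) $c|\eta=(\pi_\eta(c),F\rs\eta)$.

(ii) For a child $e$ of the root, $c\cdot e=(\Pi_e,F')$, where $\Pi_e$ is the subplan at $e$. At a wait or a move, $F'=F$. At a query $\rho$ of level $\xi$, if $e=(t,G)$ then $F'$ consists of $G$ and the fallbacks of $F$ at levels $\geq\xi$. If $e=\yes$ then $F'$ is $F$ with the new fallback
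$$F'_\rho(d)=\pi_\xi(c\cdot d).$$

(iii) At a query, $c^+=c\cdot\yes$. At a stop of level $\xi$, put $d=(p\rs\xi,F\rs\xi)$ and
$$c^+=\begin{cases}(F_\rho(d),\,F\rs\xi)&\mbox{if the alarm is }\rho,\\ (j_E(F_\rho)(d),\,F\rs\xi)\,|\,\xi&\mbox{if the alarm is }(\rho,E).\end{cases}$$
In the last line the operation $|$ is computed in $\Ult(V,E)$ from $j_E(\pi)$. The argument $d$ is in the relevant domain because $P$ wins the alarm. By locality, $c^+$ is in both cases a $\xi$-configuration.

Call an action \emph{$\eta$-hidden} if it is a query or stop of level $\geq\eta$.

\begin{lemma}\label{proj}
For each $\theta$ there is a unique system such that, for all $c$ and $\eta$:

(a) if the root action of $c$ is not $\eta$-hidden, then $\pi_\eta(c)$ has the same root action, and its subplan at $e$ is $\pi_\eta(c\cdot e)$;

(b) if it is $\eta$-hidden, then $\pi_\eta(c)$ waits and continues with $\pi_\eta(c^+)$.
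\end{lemma}

\pf Put $\pi\equiv_k\pi'$ if all corresponding values are $\equiv_k$. The systems form a complete ultrametric space, since non-expansiveness passes to limits. The space is non-empty, since a plan may wait forever. Given $\pi$, use (a) and (b) as a definition of new maps $\Phi(\pi)_\eta$, with $\pi$ on the right-hand sides.

Inspection of (ii) and (iii) gives three facts. If $d\equiv_kd'$ then $c\cdot d\equiv_kc\cdot d'$. If $c\equiv_{k+1}c'$ then $c\cdot e\equiv_kc'\cdot e$ and $c^+\equiv_kc'^+$. If $\pi\equiv_k\pi'$ then the versions of $c\cdot e$, and of $c^+$, computed from the two systems are $\equiv_k$. For the last line of (iii) we use that $j_E$ preserves $\equiv_k$ and non-expansiveness.

By the first fact the values of $\Phi(\pi)$ are plans. By the second $\Phi(\pi)$ is a system. By the third $\pi\equiv_k\pi'$ implies $\Phi(\pi)\equiv_{k+1}\Phi(\pi')$. So $\Phi$ has a unique fixed point. \qed\\

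From now on the operations refer to this system. By uniqueness they do not depend on $\theta$, and on $\eta$-configurations they are local in the sense above.

\begin{lemma}\label{comp}
If $\eta\leq\xi$ then $(c|\xi)|\eta=c|\eta$. If the root action of $c$ is not $\xi$-hidden, then $(c|\xi)\cdot e=(c\cdot e)|\xi$ for each child $e$. If it is $\xi$-hidden, the only successor of $c|\xi$ is $c^+|\xi$.
\end{lemma}

\pf The last assertion is immediate, as is the second when $e\neq\yes$. When $e=\yes$ for a query of level $\ell<\xi$, the two sides can differ only in the new fallbacks, which are
$$d\mapsto\pi_\ell((c\cdot d)|\xi)\quad\mbox{and}\quad d\mapsto\pi_\ell(c\cdot d).$$
So it suffices to show, by induction on $k$, that $\pi_\eta(c|\xi)\equiv_k\pi_\eta(c)$ for all $c$ and $\eta\leq\xi$. Assume this for $k$. Then the second assertion holds up to $\equiv_k$. Also $(c|\xi)^+=c^+$ at a stop of level below $\xi$. Now $\pi_\eta(c|\xi)$ and $\pi_\eta(c)$ have the same root label. Their corresponding immediate subplans are either equal, or are $\pi_\eta(c'')$ and $\pi_\eta(c')$ with $c''\equiv_kc'|\xi$. These are $\equiv_k$, by non-expansiveness and the inductive hypothesis. \qed

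\subsection{The Iteration}

A \emph{run} from $c_0$ in a model is an infinite sequence $c_0,c_1,\ldots$ of configurations of that model, with specified steps $c_{n+1}=c_n\cdot e$, except that $c_{n+1}=c_n^+$ at a stop. The sequence need not belong to the model. At a query, a step is a \emph{yes-step} if $e=\yes$, and otherwise a \emph{jump} to the equipped state $e$. After a stop of level $\xi$ all terms are $\xi$-configurations. So the levels of stops decrease, and a run has only finitely many stops.

Lemma \ref{comp} lets us \emph{lift} any run $\langle c_n\rangle$ from $c|\xi$ which has no stops. Put $c^*_0=c$. If the action of $c_n^*$ is $\xi$-hidden let $c^*_{n+1}=(c_n^*)^+$, and otherwise copy the step taken from $c_n$. Then $c^*_n|\xi=c_n$ for all $n$. The lifted run has the same strings, the same jumps, and the same records and fallbacks below level $\xi$. Its stops have level $\geq\xi$.\\

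\nod\textbf{Proof of Theorem \ref{main}:} The plan $\pi_0(D)$ contains only waits and moves. Player $P$ follows it. Whatever the opponent does, this produces a run from $D|0$ without stops. Let $x$ be the union of its strings. We shall see that $x$ is infinite, so that the plan does define a strategy, and that $x$ is as required. Lift the run to a run $r_0$ from $D$ in $M_0=M$.

We build a padded iteration tree, with order $<_T$, models $M_\alpha$ and embeddings $i_{\beta\alpha}$, together with runs $r_\alpha$ from $i_{0\alpha}(D)$ in $M_\alpha$. The construction ends if $r_\alpha$ has no stop. Otherwise let $\xi_\alpha$ be the level of its last stop. Put $\eta_\alpha=\sup_{\beta<\alpha}\xi_\beta$, and let $\gamma(\ell)$ be the least $\gamma$ with $\ell<\xi_\gamma$. By an \emph{equipped record} we mean a pair $(\rho,F_\rho)$. We maintain:
\begin{itemize}
\item[(A)] The strings in $r_\alpha$ are initial segments of $x$.
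\item[(B)] The stops of $r_\alpha$ have level $\geq\eta_\alpha$, and its jumps are to equipped $\eta_\alpha$-states.
\item[(C)] Each equipped record of level $\ell<\eta_\alpha$ occurring in $r_\alpha$ is created by a yes-step of $r_{\gamma(\ell)}$.
\item[(D)] If $\beta<_T\alpha$ then, for some $m$, the first $m$ steps of $r_\alpha$ are the $i_{\beta\alpha}$-images of those of $r_\beta$, and the next is a yes-step in $r_\beta$ but a jump in $r_\alpha$.
\end{itemize}
These hold at $0$, as $r_0$ has no jumps. The relation in (D) is transitive, so at successors we need only check it for the immediate predecessor. By (B) the $\xi_\alpha$ do not decrease, and an equipped record of level $\geq\eta_\alpha$ can enter $r_\alpha$ only by a yes-step. Hence (C) holds in fact for all $\ell<\xi_\alpha$.

Let $r_\alpha=\langle c_k\rangle$ have its last stop at $c_n$. Put $\xi=\xi_\alpha$, and let $d$ be the equipped root state of $c_n$ restricted to $\xi$.\\

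\nod\emph{Case 1. The alarm is a record $\rho$.}

It was created, with its fallback, by a yes-step from some $c_m$ with $m<n$. By (ii) and (iii), $c_{n+1}=(c_m\cdot d)|\xi$. Lift the run $c_{n+1},c_{n+2},\ldots$ to a run from $c_m\cdot d$, and put $c_0,\ldots,c_m$ in front of it. This is $r_{\alpha+1}$. Let $M_{\alpha+1}=M_\alpha$, with tree predecessor $\alpha$. As $\eta_{\alpha+1}=\xi$, (A)--(D) follow from the properties of lifting.\\

\nod\emph{Case 2. The alarm is $(\rho,E)$.}

Let $\kappa=\crit(E)$ and $\gamma=\gamma(\kappa)\leq\alpha$. Put $M_{\alpha+1}=\Ult(M_\gamma,E)$, with tree predecessor $\gamma$ and embedding $i$. Once the padding is removed, this obeys our rule for trees. By the usual agreement between the models of a tree, $M_\gamma$ and $M_\alpha$ have the same $V_\mu$ for some $\mu>\kappa$ inaccessible in both. Thus $i$ and $j=j_E^{M_\alpha}$ agree on $V_\mu$, and $i(V_\mu)=j(V_\mu)$. Also $M_{\alpha+1}$ and $M_\alpha$ agree below the length of $E$.

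By (C), $\rho$ and its fallback $F_\rho$ were created by a yes-step from some term $c'_m$ of $r_\gamma$. So in $M_{\alpha+1}$ we have
$$j(F_\rho)(d)=i(F_\rho)(d)=\pi_{i(\kappa)}(i(c'_m)\cdot d).$$
By (iii), locality and Lemma \ref{comp}, it follows that in $M_{\alpha+1}$
$$c_{n+1}=\big((i(c'_m)\cdot d)\,|\,i(\kappa)\big)\,|\,\xi=(i(c'_m)\cdot d)\,|\,\xi .$$
By locality again, $c_{n+1},c_{n+2},\ldots$ is a run in $M_{\alpha+1}$. Lift it there to a run from $i(c'_m)\cdot d$, and put $i(c'_0),\ldots,i(c'_m)$ in front of it. This is $r_{\alpha+1}$.

(A) and (D) are clear, as are (B) and (C) for the new jump and the lifted part. In the initial part, stops have level at least $i(\xi_\gamma)>i(\kappa)>\xi$. Its jumps are unchanged by $i$, since $\eta_\gamma\leq\kappa$. Its equipped records of level below $\xi$ are images of ones of level below $\kappa$. They too are unchanged, and (C) for $r_\gamma$ applies to them.\\

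\nod\emph{Limit stages.}

At a limit $\alpha$, take the branch given by the iteration strategy, or the evident branch if a final segment of the steps were padding. Let $J_\beta\in2^\omega$ mark the steps of $r_\beta$ which are jumps. By (D), $J_\beta$ increases lexicographically along the branch. So each $J_\beta\rs k$ is eventually constant, and from then on the embeddings carry the first $k$ steps of one run to those of the next. Let $r_\alpha$ consist of the eventual images of these steps in $M_\alpha$.

This is a run satisfying (A) and (D). Every extender applied at or after $\beta$ has critical point $\geq\eta_\beta$. So $i_{\beta\alpha}$ fixes the jumps of $r_\beta$ and its equipped records of level below $\eta_\beta$. It also lowers no level. This gives (B) and (C).\\

The construction ends at a countable stage. Otherwise a cofinal branch of the tree would give a lexicographically increasing $\omega_1$-sequence in $2^\omega$.

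So some $r_\alpha$ has no stops. With $i=i_{0\alpha}$, it follows an infinite branch of $i(D)$. Its states extend one another, and none has an alarm of level below $i(\delta)$. There is a move in each round, so by (A) $x$ is infinite and is the union of their strings. By absoluteness of wellfoundedness, $M_\alpha$ has an infinite branch with the same first step, and this is won by $P$. Hence $i(\varphi_0)$ is affirmed just when $P$ is I.

Let $H$ consist of the elements definable in $i(V^M_\delta,\in,\lhd,\varphi_0,z)$ from the formulae recorded in $r_\alpha$. This is an elementary substructure, and by (\ref{book}) all formulae in $H$ are recorded. Let $\varphi\mapsto\bar\varphi$ be its collapse onto a transitive $N$. A formula with a negative record has an affirmed constituent. One with a positive record has none, since there are no alarms. By induction on levels, then, $x\models\bar\varphi$ just when $\varphi$ is affirmed. A failure of $x$ to be reflecting over $N$ would therefore give an alarm $(\rho,E)$ in some state of $r_\alpha$. So $N$ is as required. \qed\ (Theorem \ref{main})\\

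The iterability we need comes from a standard argument.

\begin{lemma}\label{iter}
Let $\delta<\theta$ be inaccessible, and suppose no $V_{\delta'}$ with $\delta'\leq\delta$ is a model of {\rm ZFC} $+$ ``{\rm Ord} is Woodin''. If $(M,\bar\delta)$ is the collapse of a countable elementary substructure of $(V_\theta,\delta)$, then $M$ is iterable below $\bar\delta$.
\end{lemma}

\pf Our trees are ``plus two'' in the sense of \cite{MS94}: a later extender applied at or before stage $\alpha$ has critical point below the level of $E_\alpha$. We use two theorems from \cite[\S\S2--3]{MS94}. The existence theorem says that a countable putative such tree on $M$ has a maximal wellfounded branch of limit length, or a wellfounded last model. The uniqueness theorem says that if two distinct cofinal branches of $\T$ have $\delta(\T)$ in the wellfounded parts of their models, then $\delta(\T)$ is Woodin with respect to the sets in both models. Their common $V_{\delta(\T)}$ would then satisfy ZFC $+$ ``Ord is Woodin''. This is impossible, since $\delta(\T)$ is at most the image of $\bar\delta$.

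So at most one cofinal branch has $\delta(\T)$ in its wellfounded part. By the existence theorem, choosing the unique cofinal wellfounded branch succeeds at all countable stages. If $\T$ has length $\omega_1$, collapse a countable elementary submodel containing it to get $\bar\T\in\bar H$. The tree $\bar\T$ has exactly one cofinal branch with $\delta(\bar\T)$ in its wellfounded part, and this is a $\Sigma^1_1$ property in the codes. So the branch lies in every generic extension of $\bar H$ making $\bar\T$ countable, and by homogeneity it lies in $\bar H$. By elementarity $\T$ has a cofinal branch, which is wellfounded as its length has uncountable cofinality. \qed

\section{Quasi-inductive games}

Call a suitable extender $E$, with critical point $\kappa$ and level $\lambda+1$, \emph{closing} if $\kappa<\lambda$ and $\lambda$ is strong in $j_E(V_\kappa)$.

\begin{lemma}\label{loop}
Suppose $x$ is reflecting over $N$, the operator $\Gamma$ has a Borel code in $N$, and $E$ is closing in $N$ with critical point $\kappa$. Then $I^x_\kappa=I^x_\infty$.
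\end{lemma}

\pf An absolute recursion from the code gives formulae $[k\in I_\beta]$ expressing $k\in I^x_\beta$. They lie in $V_\mu^N$ whenever $\mu>\beta$ is inaccessible in $N$. For such $\mu$, and $\alpha<\mu$, the formula
$$\tau(k,\alpha,\mu)=\da\big\{\da\{[k\in I_\beta]\}:\alpha\leq\beta<\mu\big\}$$
has level at most $\mu$. It says that $k\in I_\beta^x$ throughout $[\alpha,\mu)$. So $k\in I^x_\mu$ just when $x$ satisfies some $\tau(k,\alpha,\mu)$. An embedding $j$ with critical point $\mu$ sends this formula to $\tau(k,\alpha,j(\mu))$. As $x$ is reflecting we conclude:

\begin{quote}
if $N$ has a suitable extender with critical point $\mu$ and level $\mu'+1$, then $I^x_\mu\subseteq I^x_\beta$ whenever $\mu\leq\beta\leq\mu'$.
\end{quote}

Let $\lambda+1$ be the level of $E$. Then $I^x_\kappa\subseteq I^x_\beta$ for $\kappa\leq\beta\leq\lambda$. Let $S$ be the set of strong cardinals of $V_\kappa^N$. Each $\mu\in S$ is the critical point of suitable extenders with levels unbounded in $\kappa$, so $I^x_\mu\subseteq I^x_\kappa$.

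Now suppose $k\notin I^x_\kappa$. Then $x$ satisfies
$$\psi=\da\{\tau(k,\alpha,\mu):\alpha<\mu,\ \mu\in S\},$$
which has level at most $\kappa$. Since $\lambda\in j_E(S)$, each $\tau(k,\alpha,\lambda)$ is a constituent of $j_E(\psi)$, of level below $\lambda+1$. So $x$ satisfies none of them, and $k\notin I^x_\lambda$.

Thus $I^x_\lambda=I^x_\kappa$, and this set is contained in all the stages between. By the Liminf rule the sequence repeats this loop forever, and $I^x_\infty=I^x_\kappa$. \qed

\begin{theorem}\label{upper}
Suppose there is a closing extender with two inaccessibles above its length. Then every set in $\mathbf Q$ is determined. The hypothesis holds if there is a $\Pi_2$-strong cardinal with a strong cardinal above it.
\end{theorem}

\pf We begin with the last sentence. Let $\kappa$ be $\Pi_2$-strong and $\lambda>\kappa$ strong. The existence of an inaccessible above a given ordinal is a $\Sigma_2$ statement, true in each $j(V_\kappa)$. So there is a proper class of inaccessibles. Let $\nu$ be the first above $\lambda$, and take $j$ witnessing $\Pi_2$-strength for $\nu$. Being strong is $\Pi_2$, so $\lambda$ is strong in $j(V_\kappa)$. The extender of length $\nu$ derived from $j$ is closing, since the factor map is the identity below $\nu$.

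Now assume the hypothesis. Let $\delta$ be the least inaccessible such that $V_\delta$ contains a closing extender. By the previous paragraph, any model of ``Ord is Woodin'' has such an inaccessible. So Lemma \ref{iter} applies.

Let $A=\{x:(x,I^x_\infty)\in B\}$, and let $z$ code $\Gamma$ and $B$. Let $\varphi_0$ be the natural formula for ``$(x,I^x_\kappa)\in B$'', where $\kappa$ is now the least critical point of a closing extender. It is definable in $V_\delta$ from $z$. Apply Theorem \ref{main} to a countable hull containing $z$. For each play $x$ by the resulting strategy, $\bar\varphi$ has the same definition in $N$. By Lemma \ref{loop}, $x\models\bar\varphi$ just when $x\in A$. So the strategy is winning. \qed

\section{Large cardinals from semi-decidable games}

Premice and their iteration trees are as in \cite{St10}, and ``iterable'' now means $(\omega_1+1)$-iterable. An \emph{$\omega$-premouse} is a sound premouse projecting to $\omega$. It is pointwise definable, and so is coded by its first-order theory. Call a premouse \emph{$n$-modest} if no proper initial segment is a model of ZFC with a $\Pi_n$-strong cardinal. This property passes to iterates.

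We compare two $n$-modest $\omega$-premice $M,N$ by least disagreement, using padded trees $\T,\U$. At a non-trivial limit stage, a \emph{candidate} is a cofinal branch with finitely many drops whose model has the common part of the tree as an initial segment. We choose the unique candidate. A side \emph{fails} if it does not have exactly one, or if it produces an illfounded model; the comparison then ends. We use the following standard facts.

(F1) The side of an iterable premouse never fails, because the common part is its own $Q$-structure. Indeed, if $\delta(\T)$ lay in the wellfounded parts along two branches, the uniqueness theorem would contradict modesty. If a branch model equals the common part, one uses its unsoundness as usual (see \cite[\S6.3]{St10}).

(F2) If neither of $M,N$ is an initial segment of the other, the comparison can end only by a failure. Also, the two sides never use compatible extenders (see \cite[\S3.2]{St10}).

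(F3) Suppose $x$ codes $M,N$, and $L_\zeta[x]\prec_{\Sigma_m}L_\Sigma[x]$ with $\Sigma=\Sigma(m,x)$. Being a candidate is $\Sigma^1_1$ in the codes, so the comparison is a $\Sigma_1$ recursion over $L_\zeta[x]$. By elementarity the same definition works over $L_\Sigma[x]$, which contains its initial segments of length below $\Sigma$.

\begin{lemma}\label{term}
Let $x$ code $2$-modest $\omega$-premice $M,N$, neither an initial segment of the other, with $M$ iterable. Then the side of $N$ fails before stage $\Sigma(2,x)$.
\end{lemma}

\pf Suppose not, and let $L_\zeta[x]\prec_{\Sigma_2}L_\Sigma[x]$ with $\Sigma=\Sigma(2,x)$. Then $\T,\U$ have length $\Sigma$, and $\T$ has a cofinal wellfounded branch $b$, which we regard as the path to a node $\Sigma$. Write $M_\gamma,N_\gamma$ for their models and $i,k$ for their embeddings. Let $W$ be the lined-up part, of height $\Sigma$.

By the initial segment condition and acceptability, if $F$ is used in either tree and $\xi<\nu(F)$ is a cardinal of $W$ above $\crit(F)$, then $F\rs\xi$ is coded in $W$ below the next cardinal. The factor map from its ultrapower to that by $F$ fixes $W|\xi$ pointwise. This gives:

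\begin{quote}
$(*)$ Let $\kappa<\lambda\leq\Sigma$, where $\lambda$ is a limit of $W$-cardinals and $W|\lambda\models{\rm ZFC}$. Suppose that for arbitrarily large $\xi<\lambda$ an extender $F$ is used, with $\crit(F)=\kappa$ and $\nu(F)>\xi$, such that $j_F(W|\kappa)$ and $W|\lambda$ satisfy the same $\Sigma_2$ statements about members of $W|\xi$. Then $\kappa$ is $\Pi_2$-strong in $W|\lambda$.
\end{quote}

The indices used before stage $\zeta$ have supremum $\zeta$. The comparison does not end there, so $\zeta$ belongs to $M_\zeta$ and $N_\zeta$. Fix $\alpha<_\T\zeta$ beyond all drops on the path to $\zeta$, and $\bar\delta$ with $i_{\alpha\zeta}(\bar\delta)=\zeta$. Make corresponding choices for $\U$. Call a limit $\theta<\Sigma$ \emph{typical} if the indices used before stage $\theta$ have supremum $\theta$, there is a path from $\alpha$ to $\theta$ in $\T$ without drops, $i_{\alpha\theta}(\bar\delta)=\theta$, and the same holds for $\U$. Then $\zeta$ is typical, and:

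\begin{quote}
$(\dagger)$ Each $\Sigma_1$ property of $\zeta$ over $L_\Sigma[x]$, with parameters in $L_\zeta[x]$, is shared by unboundedly many typical $\theta<\Sigma$.
\end{quote}

\nod For there are unboundedly many such $\theta<\zeta$ by $\Sigma_1$ reflection, and this is a $\Pi_2$ statement. The next two claims hold for $\U$ also, with $\beta<\Sigma$ in the second.\\

\nod\emph{Claim 1. Let $\theta$ be typical and let $E$ be used on the path from $\alpha$ to $\theta$. Then no $\lambda$ with $\crit(E)<\lambda<\nu(E)$ is strong in $W|\theta$.}

\pf Let $E$ be applied at $\gamma$, with critical point $\kappa$. Then $\kappa\leq i_{\alpha\gamma}(\bar\delta)$, for otherwise $i_{\alpha\theta}(\bar\delta)<\kappa<\theta$. So $\kappa^*=i_{\gamma\theta}(\kappa)\leq\theta$. Such a $\lambda$ would be strong in the ZFC model $W|\kappa^*$. Thus $W|\lambda\models{\rm ZFC}$ and $W|\lambda\prec_{\Sigma_2}W|\kappa^*$. The rest of the branch embedding maps $j_E(W|\kappa)$ elementarily into $W|\kappa^*$, fixing $W|\lambda$. So $(*)$ makes $\kappa$ a $\Pi_2$-strong cardinal of $W|\lambda$, against the modesty of $M_\theta$. \qed\ (Claim 1)\\

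\nod\emph{Claim 2. Let $\theta$ be typical, $\alpha\leq\gamma\leq\theta<\beta\leq\Sigma$, and $\gamma<_\T\beta$. Then $\gamma\leq_\T\theta$.}

\pf We may assume $\theta$ is not on the path to $\beta$. Then that path \emph{crosses} $\theta$: it uses an extender $G$, taken at a stage $\geq\theta$, and applied at some $\gamma'$ with $\gamma\leq_\T\gamma'<\theta$. Let $\lambda=\crit(G)$. As $\lambda<\theta\leq\nu(G)$, the restrictions of $G$ make $\lambda$ strong in $W|\theta$.

If $\gamma'$ were not on the path from $\alpha$ to $\theta$, that path would use an extender $E$ taken at a stage $\geq\gamma'$ and applied before $\gamma'$. By the rule for tree predecessors, $\crit(E)<\lambda<\nu(E^\T_{\gamma'})\leq\nu(E)$. This contradicts Claim 1. \qed\ (Claim 2)\\

Let $\theta>\zeta$ be typical. By $(\dagger)$, each $\gamma\in[\alpha,\zeta)_\T$ is below some node $\beta>\theta$, and so is below $\theta$ by Claim 2. Paths are closed, so $\zeta<_\T\theta$. Likewise $\zeta<_\U\theta$. The maps $i_{\zeta\theta}$ and $k_{\zeta\theta}$ send $\zeta$ to $\theta$, and so have critical point $\zeta$. Let $E_\theta,F_\theta$ be the first extenders they use.

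By Claim 2, each $\gamma\in b\setminus\alpha$ lies on the path to every typical $\theta\geq\gamma$. Hence $\zeta\in b$, there are no later drops on $b$, and $E_\theta$ has an eventual value $E$.\\

\nod\emph{Case 1. $F_\theta$ has an eventual value $F$.}

Any $X\subseteq[\zeta]^{<\omega}$ in $W$ can be written as $i_{\gamma\zeta}(X')=k_{\gamma'\zeta}(X'')$ with $\gamma,\gamma'<\zeta$. By $(\dagger)$ there are arbitrarily large typical $\theta$ with $i_{\gamma\theta}(X')=k_{\gamma'\theta}(X'')$, that is, with $i_{\zeta\theta}(X)=k_{\zeta\theta}(X)$. So $E$ and $F$ are compatible, against (F2).\\

\nod\emph{Case 2. Otherwise.}

For typical $\theta'>\theta>\zeta$, Claim 2 for $\U$ shows that either $F_{\theta'}=F_\theta$, or $F_{\theta'}$ is taken at a stage $\geq\theta$. So $\nu(F_\theta)$ tends to $\Sigma$.

We first show that $W\models{\rm ZFC}$. The restrictions of the $F_{\theta'}$ make $\zeta$ strong in each $W|\theta=i_{\zeta\theta}(W|\zeta)$. By elementarity $W|\zeta$ has unboundedly many strong cardinals. For $\gamma$ on $b$ beyond the use of $E$, and for large typical $\gamma$, let $\lambda_\gamma$ be the least strong cardinal of $i_{\zeta\gamma}(W|\zeta)$ above $\zeta$. The embeddings between these nodes fix $\zeta$, so they send the $\lambda_\gamma$ to one another. By Claim 1 for $\U$, $\lambda_\theta\geq\nu(F_\theta)$ for typical $\theta$. So $\lambda_\theta$ tends to $\Sigma$.

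For these $\gamma\in b$ put $\mu_\gamma=\crit(i_{\gamma b})$, which is also $\crit(i_{\gamma\theta})$ for large typical $\theta$. Then $\mu_\gamma\leq\lambda_\gamma$, since otherwise $\lambda_\theta$ would be eventually constant. It follows that no large typical $\theta$ is on $b$, for it would have $\mu_\theta\geq\theta>\lambda_\theta$. So $b$ crosses $\theta$ by an extender applied at some $\gamma<\theta$. As in Claim 2, $\mu_\gamma$ is strong in $W|\theta$, whence $\mu_\gamma\geq\lambda_\theta\geq\lambda_\gamma$.

Thus $\mu_\gamma=\lambda_\gamma$ for cofinally many $\gamma\in b$. The common image of the $\lambda_\gamma$ in $M_b$ is therefore $\sup_\gamma\mu_\gamma=\Sigma$. So $\Sigma$ is inaccessible in $M_b$, and $W$ is a proper initial segment of $M_b$ satisfying ZFC.

Now fix $\xi<\Sigma$. By Collection in $W$, for all large typical $\theta$ the models $W|\theta$ and $W$ satisfy the same $\Sigma_2$ statements about members of $W|\xi$. Once $\nu(F_\theta)>\xi$, the model $j_{F_\theta}(W|\zeta)$ embeds elementarily in $k_{\zeta\theta}(W|\zeta)=W|\theta$ by a map fixing $W|\xi$. By $(*)$, $\zeta$ is $\Pi_2$-strong in $W$. This contradicts the modesty of $M_b$. \qed\ (Lemma \ref{term})

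\begin{theorem}\label{lower}
There is a transitive model of {\rm ZFC} with a $\Pi_2$-strong cardinal, provided that either:

(a) every lightface set in $\SD_2$ is determined, and there are two measurable cardinals; or

(b) every set in $\SD_2$ is determined.
\end{theorem}

\pf Consider the following game, in which $x$ is the whole play. Each player must play the theory of a $2$-modest $\omega$-premouse. If I does not, I loses; otherwise if II does not, II loses. If both do, then I wins just when either II's premouse is an initial segment of I's, or the premice are incomparable and II's side of the comparison fails before stage $\Sigma(2,x)$. By (F3) the payoff is a lightface set in $\SD_2$.\\

\nod\emph{Claim. No winning strategy belongs to an iterable $2$-modest $\omega$-premouse.}

\pf Suppose $\sigma\in M$ is a counterexample, and let the opponent play $y={\rm Th}(M)$. As $\sigma\leq_Ty$, the response is recursive in $y$. It is the theory of some $N$, and $M$ is an initial segment of $N$, by (F1) and Lemma \ref{term}. If it were a proper initial segment, $y$ and its Turing jump would be definable over $N$. The jump of $y$ would then be recursive in ${\rm Th}(N)$, and so in $y$. Hence $N=M$, and $\sigma$ is a strategy for I. Then $\sigma$ computes each digit of $y$ from the earlier ones. So $y\in M$, contradicting Tarski's theorem. \qed\ (Claim)\\

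Assume (a), and build $K^c$ below the larger measurable. If it has a Woodin cardinal we are done. Otherwise the core model $K$ exists and is $\Sigma^1_3$-correct, by Steel's theorem \cite[\S7]{St96}. The payoff is $\Delta^1_2$, so being a winning strategy is $\Pi^1_2$. Hence a winning strategy belongs to $K$, and so to an initial segment of $K$ projecting to $\omega$. That segment is iterable, so by the Claim it is not $2$-modest.

Assume (b), and let $\sigma$ win the game above. Countable unions of Boolean combinations of analytic sets are ITTM decidable in a real. Their determinacy implies that every real lies in an inner model with a proper class of measurable cardinals (\cite{Si}; see also \cite{St82}). In such a model containing $\sigma$, the strategy is still winning, and the argument for (a) can be carried out there. \qed

\section{Hypermachines}

\begin{theorem}\label{hyper}
(a) For each $n\geq2$, {\rm ZFC} $+$ ``{\rm Ord} is Woodin'' proves that every set in $\SD_n$ is determined.

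(b) For each $n$ there is $m$ such that, provably in {\rm ZFC}, the determinacy of $\SD_m$ gives a transitive model of {\rm ZFC} with a $\Pi_n$-strong cardinal.

Hence {\rm ZFC} $+\,\{\SD_n\mbox{ is determined}:n\geq2\}$ and {\rm ZFC} $+$ ``{\rm Ord} is Woodin'' are equiconsistent.
\end{theorem}

\pf (a) Let $S_0$ be the class of inaccessibles, and $S_{k+1}$ the class of $S_k$-strong cardinals. Let $\chi$ say that $S_0,\ldots,S_n$ are proper classes. ``Ord is Woodin'' implies $\chi$, and that $\chi$ holds in $V_\delta$ for some inaccessible $\delta$. Lemma \ref{iter} applies to the least such $\delta$. We suppress the real parameter $z$.

Let $x$ be reflecting over a model $N\models\chi$ of height $\Omega$. We show by induction on $k\leq n$ that
$$L_\mu[x]\prec_{\Sigma_k}L_\Omega[x]\quad\mbox{for all }\mu\in S_k^N.$$
This is trivial for $k=0$. Elements of $L_\beta[x]$ are named by terms built from ordinals below $\beta$. Each first-order statement about them over $L_\beta[x]$ is expressed, uniformly, by a formula of rank below the next inaccessible.

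Let $\mu\in S^N_{k+1}$ and $a\in L_\mu[x]$, and suppose $L_\Omega[x]\models\exists v\,\psi(v,a)$ with $\psi\in\Pi_k$. Take $\mu'\in S_k^N$ above $\mu$ with a witness in $L_{\mu'}[x]$. Take a suitable $E$ with critical point $\mu$, with level above the next inaccessible after $\mu'$, and with $\mu'\in j_E(S_k^N\cap\mu)$. Fix a term for $a$, and let
$$\varphi=\da\big\{[L_\beta[x]\models\exists v\,\psi(v,a)]:\beta\in S_k^N\cap\mu\mbox{ is above the ordinals in that term}\big\}.$$
Then $x$ satisfies the constituent of $j_E(\varphi)$ indexed by $\mu'$. As $x$ is reflecting, $x\not\models\varphi$. So some such $L_\beta[x]$ has a witness, which by induction is a witness in $L_\Omega[x]$. The Tarski--Vaught test completes the induction.

Thus $\Sigma(n,x)$ is at most the second element of $S_n^N$. Membership of $x$ in a given $\SD_n$ set is therefore a first-order statement about $L_\mu[x]$, where $\mu$ is the third element. Take $\varphi_0$ to express this statement, and apply Theorem \ref{main} as in Theorem \ref{upper}.\\

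(b) It is enough to prove Lemma \ref{term} for $n$-modest premice with $\Sigma(m,x)$ in place of $\Sigma(2,x)$. The proof of Theorem \ref{lower} then applies unchanged.

Choose $h>n$ so that ``there is a $\Pi_n$-strong cardinal'' is $\Sigma_h$. Suppose the comparison lasts $\Sigma=\Sigma(m,x)$ steps, where $L_\zeta[x]\prec_{\Sigma_m}L_\Sigma[x]$. Define $W$, $\alpha$, $\bar\delta$ and typical ordinals as before, but require also of a typical $\theta$ that $W|\theta\prec_{\Sigma_h}W$. The complexity of this condition depends only on $h$. So for large $m$ the ordinal $\zeta$ is typical and $(\dagger)$ holds.

We claim that typical ordinals $\theta<\theta'$ satisfy $\theta<_\T\theta'$. Let $\bar A\in M_\alpha$ be the $\Pi_h$ satisfaction relation of $M_\alpha|\bar\delta$. Its images $A=i_{\alpha\theta}(\bar A)$ and $A'=i_{\alpha\theta'}(\bar A)$ are those of $W|\theta$ and $W|\theta'$, and so they agree on $W|\theta$. Suppose the path to $\theta'$ crosses $\theta$ by an extender $G$, applied at $\gamma$, with critical point $\lambda$. Then $i_{\alpha\gamma}(\bar A)$ agrees with $A'$ below $\lambda$, and its image under $G$ agrees with $A'$ below $\nu(G)\geq\theta$. Hence
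$$j_G(A\cap W|\lambda)\cap W|\theta=A.$$
The restrictions of $G$ therefore make $\lambda$ a $\Pi_h$-strong cardinal of $W|\theta$, and the Tarski--Vaught test gives $W|\lambda\prec_{\Sigma_h}W|\theta$. So $W|\lambda$ is a model of ZFC with a $\Pi_n$-strong cardinal, against modesty. This proves the claim, and the same argument applies to $\U$.

Consequently $E_\theta$ and $F_\theta$ are defined and constant for typical $\theta>\zeta$. Case 1 of Lemma \ref{term} now gives a contradiction.

The equiconsistency follows from (a), (b) and compactness. \qed\\

If $E$ is closing, with critical point $\kappa$ and level $\lambda+1$, then its restrictions below $\lambda$ make $\kappa$ a $\Pi_2$-strong cardinal of $V_\lambda$. So what separates Theorems \ref{upper} and \ref{lower} is essentially the part of one extender from $\lambda$ to the next inaccessible. We leave open the following.\\

\nod\textbf{Question}: \emph{Is determinacy of the lightface ITTM semi-decidable sets equivalent to the existence of a sharp for an inner model with a $\Pi_2$-strong cardinal?}

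\end{document}
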